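# Shortest Remaining Processing Time Scheduling with Time-Varying Arrivals, and its Diffusion Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a queue operated under the shortest remaining processing time (SRPT) rule. Jobs arrive at independent times, and the arrival rate, the service rate and the job size distribution may all change with time. The fluid limit of such queues is known, but diffusion limits have been available only for stationary input in heavy traffic. We prove a diffusion limit for the queue length that holds through any pattern of overload, critical load and underload. The only moment required of the job size $S$ is $\mathbb E(\log S)^2<\infty$, so the mean may be infinite. The limit is an integral, over job sizes, of directional derivatives of the Skorokhod reflection map. If the size distribution is unbounded and has no gaps, the limit is an explicit continuous Gaussian process and the convergence is uniform in time, whatever the load profile. We also characterize the times at which the limit is not Gaussian, obtain a limit law for the cost of an optimal schedule, and show that the normal approximation during the onset of a rush has error of exact order $n^{-1/6}$.

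## 1 Introduction

Among all rules for operating a single server, SRPT minimizes the number of jobs present, at every time and on every sample path [15]. Its queue length is therefore the benchmark for every other rule. Most of what is known about this benchmark concerns stationary input. Scheduling matters most, however, when demand rises above capacity for a while and then falls back, and a steady-state analysis does not describe such episodes.

For time-varying input, a law of large numbers for SRPT was obtained in [1]. To our knowledge, the fluctuations around that limit have remained undetermined. The difficulty is that the queue is not in a single regime at any given time. Small jobs see an underloaded system and large jobs may see an overloaded one. The size that separates them moves with time, and jobs of that size see a critically loaded system.

In this paper we determine these fluctuations. Consider $n$ jobs with independent arrival times and sizes, and a service capacity proportional to $n$. We show that the queue length satisfies
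$$Q^n(t)\approx n\,q(t)+\sqrt n\,\hat Q(t),$$
and we identify $\hat Q$ without any assumption on how the load changes.

Under first-come-first-served (FCFS) service, the corresponding limit is a reflected process during critical loading and jumps at the end of an overload [8, 13]. Under SRPT, both features disappear as soon as the size distribution is unbounded and has no gaps. The limit is then the Gaussian fluctuation of a sum over jobs. A job of size $s$ arriving at time $\tau\le t$ contributes $\min\{1,s/y_t(\tau)\}$ to this sum, where $y_t(\tau)$ is a deterministic cutoff size.

The proof writes the queue length, up to a small error, as an integral of reflected processes, one for each size level. We differentiate the reflection map level by level. An ordering property shows that, in the absence of gaps, the derivative is nonlinear at only countably many levels. These levels do not affect the integral.

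Section 2 describes the model and the limit theorems for its input. Sections 3 and 4 treat the fluid and diffusion approximations. Section 5 applies them to optimal schedules. Section 6 determines when the limit is Gaussian and how accurate it is. Section 7 contains examples and Section 8 concludes. The more technical proofs are in the appendix.

### 1.1 Related Literature

Fluid limits for SRPT were proved by Down, Gromoll and Puha [4] for stationary input, and by Atar, Biswas, Kaspi and Ramanan [1] for time-varying input. The family of reflected processes indexed by size that we use is the measure-valued Skorokhod map of [1]. Diffusion limits were proved in [2, 6, 14], all for stationary input in heavy traffic.

Two ingredients of our Lemma 1 come from earlier work. The expression of the number of jobs as an integral of truncated workloads appears in [2, 16]. The comparison of those workloads with a single fast server goes back to [7, 12].

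The directional derivative of the reflection map was introduced into queueing theory by Mandelbaum and Massey [13], for the $M_t/M_t/1$ queue. Honnappa, Jain and Ward [8] applied it to a finite population with independent arrival times under FCFS. We use their arrival model, and Lemma 3 is a variant of the derivative lemma of these two papers, with a moving time argument. The cube-root analysis in Section 6.2 follows Kim and Pollard [10].

## 2 Preliminaries

**Notations.** Time runs over a fixed interval $[0,H]$. We write $\Rightarrow$ for weak convergence, in the sense of [17] when the space is $\ell^\infty(R)$, the bounded functions on $R$ with the uniform norm. For a bounded function $z$ on $[0,H]$, the reflection map is
$$\Gamma z(t)=\sup_{0\le u\le t}\big(z(t)-z(u)\big).$$
It satisfies $\|\Gamma z-\Gamma z'\|_\infty\le2\|z-z'\|_\infty$. The $L^2$ norm of a random variable is $\|\cdot\|_2$. On $(0,\infty)$ we use the measure $\mu(dx)=x^{-2}dx$.

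### 2.1 The Queueing Model

Job $i$ has arrival time $T_i$ and size $S_i$. The pairs $(T_i,S_i)$ are i.i.d. copies of a pair $(T,S)$ with law $P$ on $[0,H]\times(0,\infty)$. The two coordinates may be dependent. Throughout, we assume that the distribution function $F$ of $T$ is continuous and that
$$\mathbb E(\log S)^2<\infty. \tag{1}$$

The $n$th system receives jobs $1,\dots,N_n$. In the *finite population model*, $N_n=n$. In the *Poisson model*, $N_n$ is an independent Poisson variable with mean $n$, so that arrivals form a non-homogeneous Poisson process. All results cover both models.

The system starts empty and has a fixed number $k$ of identical servers. Together they can perform $n(C(t)-C(u))$ units of work during $[u,t]$, where $C$ is continuous and nondecreasing with $C(0)=0$. Under SRPT, the $k$ jobs of smallest remaining size are served (all jobs, if there are fewer), and ties favor jobs already in service. Let $Q^n(t)$ be the number of jobs present at time $t$.

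For a *level* $x>0$, define the scaled input of jobs of size at most $x$, and its mean:
$$A^n_x(t)=\frac1n\sum_{i\le N_n}S_i\mathbf 1\{T_i\le t,\,S_i\le x\},\qquad A_x(t)=\mathbb E[S;\,T\le t,\,S\le x].$$
The fluid netput at level $x$ is the continuous function $X_x=A_x-C$. The level-$x$ workloads are
$$W^n_x=\Gamma(A^n_x-C),\qquad w_x=\Gamma X_x .$$
We also set $m(x)=\mathbb E[S;S\le x]$ and $m_2(x)=\mathbb E[S^2;S\le x]$. Finally, let
$$L_n=2+\log(S_{\max}/S_{\min}),$$
where $S_{\max}$ and $S_{\min}$ are the extreme sizes among the $N_n$ jobs ($L_n=2$ if there are none).

### 2.2 Basic results

Let $\xi$ be the centered Gaussian linear process indexed by $L^2(P)$ with variance
$$\mathbb E\,\xi(\phi)^2=\|\phi\|_*^2:=\begin{cases}\operatorname{Var}\phi(T,S)&\text{in the finite population model},\\ \mathbb E\,\phi(T,S)^2&\text{in the Poisson model}.\end{cases}$$
Put $a_{x,t}(\tau,s)=s\mathbf 1\{\tau\le t,s\le x\}$, and
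$$\hat A^n_x=\sqrt n\,(A^n_x-A_x),\qquad \hat A_x(t)=\xi(a_{x,t}).$$

**Proposition 1.**

(i) *For each $\ell>1$, $\hat A^n\Rightarrow\hat A$ in $\ell^\infty([1/\ell,\ell]\times[0,H])$. The limit has a jointly measurable version in which every $\hat A_x$ is continuous, and is constant on every interval where $A_x$ is constant.*

(ii) *For every interval $I\subset[0,H]$ and either endpoint $u$ of $I$,*
$$\mathbb E\sup_{v\in I}|\hat A^n_x(v)-\hat A^n_x(u)|^2\le16\,\mathbb E[S^2;\,T\in I,\,S\le x].$$
*The same bound holds for $\hat A$.*

(iii) *$J:=\int\sqrt{m_2(x)}\,\mu(dx)$ is finite, and $\|L_n\|_2=o(\sqrt n)$.*

The proof is in the appendix.

## 3 Fluid Approximations

We first compare the queue length with an integral of the level workloads. The comparison holds on every sample path.

**Lemma 1.** *Let $Q^n_*(t)=n\int W^n_x(t)\,\mu(dx)$.*

(i) *Under any schedule, the number of jobs present at time $t$ is at least $Q^n_*(t)$.*

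(ii) *Under SRPT, $Q^n(t)\le Q^n_*(t)+kL_n$.*

(iii) *Under the nonpreemptive rule in which a free server takes the smallest waiting job, the number present is at most $Q^n_*(t)+k(1+S_{\max}/S_{\min})$.*

*Proof.* Let $U_x(t)$ be the total remaining work of the jobs whose remaining size is at most $x$. A job of remaining size $\rho$ contributes $\rho\,\mu([\rho,\infty))=1$ to $\int U_x(t)\,\mu(dx)$. This integral is therefore the number of jobs present.

(i) For every $u\le t$, $U_x(t)$ is at least the work of size at most $x$ that arrived in $(u,t]$, less $n(C(t)-C(u))$. Hence $U_x(t)\ge nW^n_x(t)$.

(ii) We claim that
$$U_x(t)\le nW^n_x(t)+kx. \tag{2}$$
Call a job *short* while its remaining size is at most $x$. If fewer than $k$ short jobs are present at $t$, then (2) is clear. Otherwise, let $[u,t]$ be the longest interval ending at $t$ on which at least $k$ short jobs are present. Note that $u>0$.

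On this interval all servers work on short jobs, so no other job becomes short after $u$. A job that is short at $u$ and arrived earlier was in service just before $u$. Indeed, either it was one of fewer than $k$ short jobs, or its remaining size reached $x$ at time $u$. There are at most $k$ such jobs. Thus $U_x(t)$ is at most $kx$, plus the work of size at most $x$ arriving in $[u,t]$, less $n(C(t)-C(u))$. This proves (2).

By (2), the levels in $[S_{\min},S_{\max}]$ contribute at most $k\log(S_{\max}/S_{\min})$ to $Q^n-Q^n_*$. Above $S_{\max}$, neither $U_x$ nor $W^n_x$ depends on $x$, so these levels contribute at most $kS_{\max}\,\mu([S_{\max},\infty))=k$. A job whose remaining size falls below $S_{\min}$ is in service and is never preempted again. There are at most $k$ such jobs, so the levels below $S_{\min}$ contribute at most $k$.

(iii) Let $Y_x(t)$ be the total size of the waiting jobs of size at most $x$. The number waiting is $\int_{S_{\min}}^\infty Y_x(t)\,\mu(dx)$. Suppose $Y_x(t)>0$, and let $[u,t]$ be the longest interval ending at $t$ on which $Y_x>0$. On this interval all servers are busy. They work either on jobs started before $u$, which need at most $kS_{\max}$ work, or on jobs of size at most $x$ that arrived in $[u,t]$. Hence $Y_x(t)\le nW^n_x(t)+kS_{\max}$. Integrate, and add the jobs in service. ∎

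Define the fluid queue length by
$$q(t)=\int w_x(t)\,\mu(dx).$$
Since $w_x\le m(x)$ and $\int m\,d\mu=1$, we have $q\le1$. Let $\hat W^n_x=\sqrt n\,(W^n_x-w_x)$. Proposition 1(ii) and the Lipschitz property of $\Gamma$ give
$$\Big\|\sup_t|\hat W^n_x(t)|\Big\|_2\le8\sqrt{m_2(x)}. \tag{3}$$

**Theorem 1 (Fluid Limit).** *As $n\to\infty$,*
$$\Big\|\sup_t|Q^n(t)/n-q(t)|\Big\|_2\le\frac{8J+o(1)}{\sqrt n}.$$

*Proof.* Integrate (3) against $\mu$ using Minkowski's inequality. Then apply Lemma 1(i), Lemma 1(ii) and Proposition 1(iii). ∎

**Remarks.** 1. The fluid model is that of [1]. We need the error bound for the next section.

2. No moment of $S$ is needed, because large jobs are discounted by $\mu$.

## 4 Diffusion Approximations

The fluctuations at level $x$ depend on where the fluid netput attains its running minimum. Let
$$\nabla_x(t)=\{u\in[0,t]:X_x(u)=\min_{[0,t]}X_x\},\qquad g_x(t)=\min\nabla_x(t),\qquad h_x(t)=\max\nabla_x(t).$$

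**Lemma 2 (Ordering of levels).** *Let $x<x'$, $u\in\nabla_x(t)$ and $u'\in\nabla_{x'}(t)$, with $u<u'$. Then*
$$\mathbb P(u<T\le u',\,x<S\le x')=0.$$
*Moreover, $g_x(t)$ and $h_x(t)$ are nonincreasing in $x$.*

*Proof.* We have
$$\mathbb E[S;\,u<T\le u',\,x<S\le x']=\big[X_{x'}(u')-X_{x'}(u)\big]+\big[X_x(u)-X_x(u')\big].$$
The left side is nonnegative and both brackets are nonpositive, so all three vanish. In particular, $u\in\nabla_{x'}(t)$ and $u'\in\nabla_x(t)$. This rules out both $g_x(t)<g_{x'}(t)$ and $h_x(t)<h_{x'}(t)$. ∎

**Definition 1.** A level $x$ is *tied* at time $t$ if $A_x(h_x(t))>A_x(g_x(t))$. The time $t$ is *regular* if the tied levels have Lebesgue measure zero.

For example, a level is tied during a period of critical loading at that level, and at the instant when an overload at that level ends.

Let $\hat Q^n=\sqrt n\,(Q^n/n-q)$, and define
$$\hat W_x(t)=\max_{u\in\nabla_x(t)}\big(\hat A_x(t)-\hat A_x(u)\big),\qquad \hat Q(t)=\int\hat W_x(t)\,\mu(dx).$$
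The process $\hat W_x$ also satisfies (3), so the integral converges absolutely, almost surely.

**Theorem 2 (Diffusion Limit).** *Let $R$ be the union of a finite subset of $[0,H]$ and a compact set $R_0$ of regular times. Then*
$$\hat Q^n\Rightarrow\hat Q\quad\text{in }\ell^\infty(R)\times L^1[0,H],$$
*and the restriction of $\hat Q$ to $R_0$ is almost surely continuous. For every $t$,*
$$\mathbb EQ^n(t)=nq(t)+\sqrt n\,\mathbb E\hat Q(t)+o(\sqrt n).$$

*Proof.* By Lemma 1 and Proposition 1(iii), $\hat Q^n$ differs from $\int\hat W^n_x\,\mu(dx)$ by a process whose supremum tends to zero in $L^2$. By (3), the levels outside $[1/\ell,\ell]$ contribute a process whose supremum has $L^2$ norm at most
$$8\int_{[1/\ell,\ell]^c}\sqrt{m_2}\,d\mu .$$
This bound holds uniformly in $n$ and also for the limit, and it tends to zero as $\ell\to\infty$. It therefore suffices to prove weak convergence with the integrals restricted to $[1/\ell,\ell]$. We use the following lemma, which is proved in the appendix.

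**Lemma 3 (Directional derivative).** *Let $X$ and $y$ be continuous on $[0,H]$. Let $y_n\to y$ uniformly and $t_n\to t$. Let $\nabla$ be the set of minimizers of $X$ on $[0,t]$, and put*
$$D_n=\sqrt n\,\big[\Gamma(X+y_n/\sqrt n)-\Gamma X\big](t_n).$$
*Then*
$$\min_{u\in\nabla}\big(y(t)-y(u)\big)\le\liminf D_n\le\limsup D_n\le\max_{u\in\nabla}\big(y(t)-y(u)\big).$$
*If $t_n=t$ for all $n$, then $D_n$ converges to the maximum.*

Let $\mathbb D$ be the space of bounded Borel functions $y=(y_x(t))$ on $[1/\ell,\ell]\times[0,H]$ that are càdlàg in $t$, with the uniform norm. Let $\mathbb D_0$ consist of those $y$ for which each $y_x$ is continuous, and is constant wherever $A_x$ is constant. For $y\in\mathbb D$ and $y\in\mathbb D_0$, respectively, set
$$\Psi_n(y)(t)=\int_{1/\ell}^\ell\sqrt n\,\big[\Gamma(X_x+y_x/\sqrt n)-\Gamma X_x\big](t)\,\mu(dx),$$
$$\Psi(y)(t)=\int_{1/\ell}^\ell\max_{u\in\nabla_x(t)}\big(y_x(t)-y_x(u)\big)\,\mu(dx).$$

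Suppose $y_n\to y\in\mathbb D_0$. The integrands of $\Psi_n(y_n)$ are bounded by $2\sup_n\|y_n\|_\infty$. By Lemma 3 and dominated convergence, $\Psi_n(y_n)\to\Psi(y)$ at every $t$, and hence also in $L^1[0,H]$.

Now let $t_n\to t$, with $t$ regular. For almost every $x$, the function $A_x$ is constant on $[g_x(t),h_x(t)]$, and so is $y_x$. For these $x$ the two bounds in Lemma 3 coincide. Therefore
$$\Psi_n(y_n)(t_n)\to\Psi(y)(t).$$
Since $R_0$ is compact, it follows that the convergence is uniform on $R_0$ and that $\Psi(y)$ is continuous there.

By Proposition 1(i), $\hat A^n\Rightarrow\hat A$, and $\hat A$ is a tight random element of $\mathbb D_0$. The extended continuous mapping theorem [17, Theorem 1.11.1] gives $\Psi_n(\hat A^n)\Rightarrow\Psi(\hat A)$, as required. Finally, $\hat Q^n(t)$ is bounded in $L^2$ by Theorem 1, so its mean converges. ∎

**Remarks.** 1. The same proof describes the remaining sizes. Let $\psi$ be a $C^1$ function such that $\psi(x)$ and $x\psi'(x)$ are bounded. The sum of $\psi$ over the remaining sizes at time $t$ equals $\int U_x(t)\,(\psi(x)-x\psi'(x))\,\mu(dx)$. Its diffusion limit is obtained by inserting the bounded factor $\psi(x)-x\psi'(x)$ into the definition of $\hat Q$.

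2. The weak convergence persists for a growing number $k_n$ of servers, provided $k_nL_n/\sqrt n\to0$ in probability. If the sizes are bounded away from $0$ and $\infty$, this allows any $k_n=o(\sqrt n)$.

## 5 Flow Time and the Optimal Schedule

The cost of a schedule is the total time that jobs spend in the system during $[0,H]$. This equals the integral of the queue length, and it is the total flow time when all jobs finish by $H$. Minimizing total flow time without preemption is NP-hard even on one machine [11]. Simple rules are known to be optimal to first order for large instances; see, for example, [3]. Theorem 2 gives the second-order term of the optimum.

**Theorem 3 (Optimal cost).** *Let $\Phi^n$ be the least cost over all preemptive schedules on $k$ servers, chosen with full knowledge of the input. Then*
$$\frac1{\sqrt n}\Big(\Phi^n-n\int_0^Hq(t)\,dt\Big)\Rightarrow\int_0^H\hat Q(t)\,dt,$$
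*and the cost of SRPT exceeds $\Phi^n$ by $o(\sqrt n)$ in probability. If $\mathbb E(S^4+S^{-4})<\infty$, the same limit holds for the least cost over nonpreemptive schedules.*

*Proof.* By Lemma 1, both $\Phi^n$ and the cost of SRPT lie between $\int_0^HQ^n_*$ and $\int_0^HQ^n_*+HkL_n$. The first two claims follow from Proposition 1(iii) and the $L^1$ convergence in Theorem 2.

Under the additional moment condition, $S_{\max}$ and $1/S_{\min}$ are both $o(n^{1/4})$ in probability. By parts (i) and (iii) of Lemma 1, the nonpreemptive optimum is then also within $o(\sqrt n)$ of $\int_0^HQ^n_*$, in probability. ∎

## 6 Queue Regimes and Gaussian Limits

### 6.1 Regular and irregular times

For $\tau\le t$, define the *cutoff size*
$$y_t(\tau)=\inf\{x>0:g_x(t)<\tau\},\qquad\inf\emptyset=\infty .$$
Informally, a job that arrives at $\tau$ is still present at $t$ in the fluid model when its size exceeds $y_t(\tau)$. Put
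$$\phi_t(\tau,s)=\mathbf 1\{\tau\le t\}\,\min\{1,\,s/y_t(\tau)\}.$$
Since $g_x(t)$ is nonincreasing in $x$, we have
$$\int\big(a_{x,t}-a_{x,g_x(t)}\big)(\tau,s)\,\mu(dx)=s\int_s^\infty\mathbf 1\{g_x(t)<\tau\le t\}\,\mu(dx)=\phi_t(\tau,s). \tag{4}$$

**Definition 2.** The law $P$ is *gapless* if, for every interval $I$ and all $x<x'$,
$$\mathbb P(T\in I,\,S\le x)>0\quad\text{implies}\quad\mathbb P(T\in I,\,x<S\le x')>0 .$$

This holds whenever the conditional law of $S$ given $T$ has a density that is positive exactly on a half-line. Exponential, lognormal, Weibull and Pareto sizes qualify, with parameters that may depend on the arrival time.

**Theorem 4 (Gaussian limits).**

(i) *If $t$ is regular, then $\hat Q(t)=\xi(\phi_t)$ almost surely.*

(ii) *If $P$ is gapless, then every time is regular. Consequently, $\hat Q^n$ converges weakly in $\ell^\infty[0,H]$ to a continuous version of the centered Gaussian process $t\mapsto\xi(\phi_t)$.*

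(iii) *Suppose $t$ is not regular. In the finite population model, suppose also that $F(t)<1$. Then $\mathbb E\hat Q(t)>0$, and $\hat Q(t)$ is not normally distributed.*

*Proof.* (i) For almost every $x$, $\hat W_x(t)=\xi(a_{x,t}-a_{x,g_x(t)})$. The argument of $\xi$ has $L^2(P)$ norm at most $\sqrt{m_2(x)}$. Since $J<\infty$, the integral in (4) converges in $L^2(P)$, and we may exchange it with the bounded linear map $\xi$.

(ii) Fix $t$. For each tied level $x$, use the continuity of $A_x$ to choose rationals $r<r'$ in $(g_x(t),h_x(t))$ such that
$$\mathbb P(r<T\le r',\,S\le x)>0 .$$
Suppose two tied levels $x<x'$ receive the same pair. Then $g_x(t)<r<r'<h_{x'}(t)$. Lemma 2 gives $\mathbb P(r<T\le r',\,x<S\le x')=0$, which contradicts Definition 2. So the tied levels are countable, and $t$ is regular. Now apply Theorem 2 with $R_0=[0,H]$.

(iii) Let $\phi^1=\phi_t$, and let $\phi^2$ be the integral in (4) with $h_x(t)$ in place of $g_x(t)$. The difference $\phi^1-\phi^2$ vanishes for $\tau>t$, and its mean is
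$$\int\big[A_x(h_x(t))-A_x(g_x(t))\big]\,\mu(dx)>0 .$$
Under our hypotheses it follows that $\|\phi^1-\phi^2\|_*>0$. By the definition of $\hat Q$,
$$\hat Q(t)\ge\max\{\xi(\phi^1),\xi(\phi^2)\}\ge\xi(\phi^0),\qquad\phi^0=\tfrac12(\phi^1+\phi^2).$$
The first inequality shows that $\mathbb E\hat Q(t)>0$.

Suppose $\hat Q(t)$ were normal with standard deviation $\sigma\ge0$. Comparing upper tails gives $\sigma\ge\max\{\|\phi^1\|_*,\|\phi^2\|_*\}$. Comparing lower tails gives $\sigma\le\|\phi^0\|_*$. But the parallelogram law gives $\|\phi^0\|_*<\max\{\|\phi^1\|_*,\|\phi^2\|_*\}$, a contradiction. ∎

**Remarks.** 1. The function $\phi_t$ has a simple meaning. An extra job above the cutoff adds one to the queue at time $t$. An extra job of size $s$ below the cutoff is completed, but it displaces a fraction $s/y_t(\tau)$ of a job of cutoff size.

2. Since $0\le\phi_t\le1$, the limiting variance at a regular time is at most $1/4$ in the finite population model and at most $1$ in the Poisson model, whatever the size distribution.

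3. Suppose the sizes are gapless and independent of $T$, and the total load is constantly critical. Then every finite level is underloaded, so $\hat Q=0$. This agrees with the degenerate heavy-traffic limit found in [6] for unbounded sizes.

### 6.2 Accuracy of the approximation

We now find the exact error of the Gaussian approximation while a rush builds up. Let $d_1$ denote the Wasserstein distance of order one. Let
$$\gamma=\mathbb E\max_{v\in\mathbb R}\big(B(v)-v^2/2\big)\approx0.996,$$
where $B$ is a two-sided standard Brownian motion [9].

**Theorem 5 (Rate of convergence).** *Fix $t\in(0,H]$. Assume the following.*

- *$T$ and $S$ are independent, $P$ is gapless, and $C(u)=u$.*
- *$\mathbb ES^2<\infty$ and $\mathbb E|\log S|^3<\infty$.*
- *On $[0,t]$, $F$ has a $C^1$ density $f$ with $f>0$ and $f'>0$.*

*Put*
$$\kappa=\gamma\int_{\{x:\ 1/f(t)<m(x)<1/f(0)\}}\left(\frac{m_2(x)^2}{m(x)^3\,f'(g_x(t))}\right)^{1/3}\mu(dx).$$
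*Then*
$$\mathbb EQ^n(t)=nq(t)+(\kappa+o(1))\,n^{1/3},\qquad d_1\big(\hat Q^n(t),\hat Q(t)\big)=(\kappa+o(1))\,n^{-1/6}.$$

The proof is in the appendix.

**Remarks.** 1. The constant $\kappa$ is positive exactly when a set of levels of positive measure passes from underload to overload during $(0,t)$. Each such level contributes a cube-root fluctuation from the moment of its own transition.

## 7 Examples

In both examples, $T$ is uniform on $[0,1]$ and independent of $S$, and $C(t)=ct$ with $c>0$.

### 7.1 Pareto Sizes with Infinite Mean

Let $\mathbb P(S>s)=1/s$ for $s\ge1$. Then $P$ is gapless, (1) holds, and $m(x)=\log x$ for $x\ge1$. The netput $X_x$ is concave in time, so it is minimized on $[0,t]$ at an endpoint. For $0<\tau\le t$, the cutoff is $y=e^{c\max\{t,1\}}$.

Writing $p=\min\{t,1\}$, we obtain $q(t)=p/y$. In the finite population model,
$$\operatorname{Var}\hat Q(t)=\frac{p\,(2y-1)-p^2(1+\log y)^2}{y^2}.$$
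Thus the queue length has Gaussian fluctuations of order $\sqrt n$, although the workload has no fluid limit.

### 7.2 Two Job Sizes

Let $S$ equal $1$ or $2$ with equal probability. Take $c=1/2$, $H=1$ and Poisson arrivals. The levels in $[1,2)$ are critically loaded, and the levels in $[2,\infty)$ are overloaded. Each of these sets has $\mu$-measure $1/2$.

Let $B_1$ and $B_2$ be independent Brownian motions with variance parameters $1/2$ and $2$. Then
$$\hat Q=\tfrac12\,\Gamma B_1+\tfrac12\,(B_1+B_2),\qquad\mathbb E\hat Q(t)=\sqrt{t/(4\pi)} .$$
No time $t>0$ is regular. The gap between the two sizes allows a reflected component to survive the integration over levels.

## 8 Conclusions and Future Work

We have identified the diffusion limit of the SRPT queue length under independent, time-varying arrivals, with no restriction on the sequence of load regimes. For gapless size distributions the limit is Gaussian and continuous, and the convergence is uniform. The same limit gives the second-order cost of an optimal schedule.

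Several questions remain. At irregular times we prove convergence of finite-dimensional distributions and convergence in $L^1$, but not convergence in a Skorokhod topology. When the number of servers is of order $\sqrt n$ or more, the error in Lemma 1 is no longer negligible. It would also be useful to treat rules that do not know the job sizes, for which the integral representation of the queue length holds at best in conditional expectation.

## Appendix

### Proof of Proposition 1

(i) For $x\le\ell$, each function $a_{x,t}$ is the product of a fixed bounded function and the indicator of a rectangle. These functions form a bounded VC-subgraph class, which is Donsker [17, Sections 2.5–2.6]. The Poisson version follows from [17, Section 3.5].

The tight limit has paths that are uniformly continuous for the $L^2(P)$ semimetric on this class. This gives joint measurability. It gives continuity in $t$ because $F$ is continuous. It also gives constancy where $A_x$ is constant, since the corresponding functions $a_{x,t}$ agree $P$-almost everywhere.

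(ii) In the finite population model, symmetrize with independent random signs. This costs a factor $4$ in the second moment. Given the data, the symmetrized process is a sequence of partial sums, taken in order of distance from $u$. Doob's inequality costs another factor $4$. In the Poisson model, Doob's inequality applies directly. The bound for $\hat A$ follows from (i) and the portmanteau theorem.

(iii) For $j\in\mathbb Z$, let $p_j=\mathbb P(2^{j-1}<S\le2^j)$. Then
$$\sqrt{m_2(x)}\le\sum_j2^j\sqrt{p_j}\,\mathbf 1\{x>2^{j-1}\},$$
so $J\le2\sum_j\sqrt{p_j}$. By (1), $\sum_j(1+j^2)p_j<\infty$. The Cauchy–Schwarz inequality now gives $J<\infty$.

Next, $L_n\le2+2\max_i|\log S_i|$. For $p>0$ and $K>0$,
$$\mathbb E\max_{i\le N_n}|\log S_i|^p\le K+n\,\mathbb E\big[|\log S|^p;\,|\log S|^p>K\big]. \tag{5}$$
The left side is therefore $o(n)$ whenever $\mathbb E|\log S|^p<\infty$. Take $p=2$. ∎

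### Proof of Lemma 3

Choose a minimizer $u_n$ of $X$ on $[0,t_n]$. Using $u_n$ in the perturbed supremum gives
$$D_n\ge y_n(t_n)-y_n(u_n).$$
Choose $v_n\in[0,t_n]$ that attains the supremum defining $\Gamma(X+y_n/\sqrt n)(t_n)$ to within $1/n$. Using $v_n$ in the unperturbed supremum gives
$$D_n\le y_n(t_n)-y_n(v_n)+n^{-1/2}.$$
Both $X(u_n)$ and $X(v_n)$ converge to $\min_{[0,t]}X$. Hence all limit points of $(u_n)$ and $(v_n)$ lie in $\nabla$. The two bounds follow from the uniform convergence of $y_n$ and the continuity of $y$. If $t_n=t$, we may take $u_n$ to be a fixed point of $\nabla$ that maximizes $y(t)-y(u)$. ∎

### Proof of Theorem 5

Write $g=g_x(t)$ and $X^n_x=A^n_x-C$. Define
$$Z^n_x=n^{2/3}\sup_{0\le u\le t}\big(X^n_x(g)-X^n_x(u)\big)\ge0 .$$
Then $W^n_x(t)=X^n_x(t)-X^n_x(g)+n^{-2/3}Z^n_x$. Integrating against $\mu$, and using (4) and Lemma 1, we obtain
$$Q^n(t)-nq(t)=\Big(\sum_{i\le N_n}\phi_t(T_i,S_i)-n\,\mathbb E\phi_t(T,S)\Big)+n^{1/3}\int Z^n_x\,\mu(dx)+E_n, \tag{6}$$
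where $0\le E_n\le kL_n$. By (5) with $p=3$, $\mathbb EE_n=o(n^{1/3})$. We shall show that
$$\int\mathbb EZ^n_x\,\mu(dx)\to\kappa. \tag{7}$$

*Step 1: a quadratic lower bound.* There is a constant $c_0>0$, independent of $x$, such that
$$X_x(u)-X_x(g)\ge c_0(u-g)^2\qquad(0\le u\le t).$$
To see this, note that $X_x(u)=m(x)F(u)-u$. If $m(x)f(t)\le1/2$, then $X_x'\le-1/2$ on $[0,t]$. In this case $g=t$, and the difference is at least $(t-u)^2/(2t)$. Otherwise $X_x''\ge\min_{[0,t]}f'/(2f(t))$. Since $X_x'(g)(u-g)\ge0$ at the minimizer, Taylor's formula gives the bound.

*Step 2: tail bounds.* Substitute $u=g+n^{-1/3}v$. Then $Z^n_x=\sup_v\big(B^n(v)-d^n(v)\big)$, where
$$B^n(v)=n^{1/6}\big(\hat A^n_x(g)-\hat A^n_x(u)\big),\qquad d^n(v)=n^{2/3}\big(X_x(u)-X_x(g)\big)\ge c_0v^2,$$
and $v$ ranges over the values for which $u\in[0,t]$. By Proposition 1(ii),
$$\mathbb E\sup_{|v|\le r}B^n(v)^2\le32f(t)\,m_2(x)\,r. \tag{8}$$
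Below, $K$ denotes constants that do not depend on $n$, $x$, $r$ or $z$. Apply Chebyshev's inequality and (8) on each shell $2^jr\le|v|\le2^{j+1}r$, $j\ge0$. Summing over $j$ gives
$$\mathbb P\Big(\sup_{|v|\ge r}\big(B^n(v)-d^n(v)\big)\ge0\Big)\le K\,m_2(x)\,r^{-3}. \tag{9}$$
Combining (8) and (9) with $r=\sqrt z$ yields
$$\mathbb P(Z^n_x>z)\le K\,m_2(x)\,z^{-3/2}.$$
Thus $(Z^n_x)_n$ is uniformly integrable, and $\mathbb EZ^n_x\le K\,m_2(x)^{2/3}$. This bound is $\mu$-integrable, because $m_2(x)\le\min\{x^2,\mathbb ES^2\}$.

*Step 3: the limit at a fixed level.* Suppose $1/f(t)<m(x)<1/f(0)$. Then $g\in(0,t)$ and $f(g)=1/m(x)$. Locally uniformly in $v$,
$$d^n(v)\to\rho v^2/2,\qquad\rho=m(x)f'(g).$$
Also $B^n\Rightarrow\sigma B$ on compact sets, with $\sigma^2=m_2(x)f(g)$. In the finite population model, this is the central limit theorem for classes of functions changing with $n$ [17, Theorem 2.11.22]. It applies because the functions are $n^{1/6}s\mathbf 1\{s\le x\}$ times indicators of time intervals of length $O(n^{-1/3})$. Their envelope has bounded second moment and is $o(\sqrt n)$. The Poisson case follows by conditioning on $N_n$, since the change of centering is $O(n^{-1/6})$ in probability.

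By (9), the supremum may be restricted to a compact set with probability close to one. Brownian scaling then gives
$$Z^n_x\Rightarrow(\sigma^4/\rho)^{1/3}\max_v\big(B(v)-v^2/2\big),\qquad\frac{\sigma^4}{\rho}=\frac{m_2(x)^2}{m(x)^3f'(g)} .$$

If $m(x)<1/f(t)$ or $m(x)>1/f(0)$, then $g$ is an endpoint at which $X_x'\ne0$. By convexity, $d^n(v)\ge|X_x'(g)|\,n^{1/3}|v|$. Together with (8) and (9), this shows that $Z^n_x\to0$ in probability.

Since $P$ is gapless, $m$ is strictly increasing where it is positive. So at most two levels remain untreated. Step 2 and dominated convergence now prove (7).

*Step 4: conclusion.* Taking expectations in (6) gives the expansion of $\mathbb EQ^n(t)$. Since $\mathbb E\hat Q(t)=0$ by Theorem 4, it also gives the lower bound on $d_1$.

For the upper bound, divide (6) by $\sqrt n$. The last two terms are nonnegative, and their total mean is $(\kappa+o(1))n^{-1/6}$. The first term is a normalized sum of $n$ centered i.i.d. variables with finite third moment; in the Poisson model these are compound Poisson variables. By the $L^1$ Berry–Esseen theorem [5], its $d_1$ distance from $\xi(\phi_t)$ is $O(n^{-1/2})$. The triangle inequality completes the proof. ∎
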